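# The Schur expansion of the one-row Jack polynomial by stars and bars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandersson, Haglund and Wang proved that the Schur coefficients of the one-row Jack polynomial, written in the basis $\binom{\alpha+k}{n}$, count quasi-Yamanouchi tableaux of conjugate shape. We give a one-page proof from the definitions: take $\alpha$ to be a negative integer, expand one determinant, and place bars in a word. A separate final section reproves two of their other one-row formulas and proves a third that they conjectured.

## 1. The theorem and its known proofs

Fix $n\ge1$. We work in variables $x_1,\dots,x_n$, which loses nothing for symmetric functions of degree $n$. Partitions are padded with zeros to length $n$. For $\gamma\in\mathbb N^n$ put
$$A_\gamma=\det\big(x_i^{\gamma_j+n-j}\big)_{i,j=1}^n .$$
The Schur functions are $s_\lambda=A_\lambda/A_0$, and $\langle f,s_\lambda\rangle$ is the coefficient of $s_\lambda$ in $f$.

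The Jack polynomials $J_\mu^{(a)}$, for $\mu\vdash n$, are the basis defined by three conditions [M, VI.10]:

- They are orthogonal for $\langle p_\rho,p_\sigma\rangle_a=\delta_{\rho\sigma}z_\rho a^{\ell(\rho)}$.
- $J_\mu^{(a)}$ is a combination of the monomial functions $m_\nu$ with $\nu\le\mu$ in dominance order.
- The coefficient of $x_1\cdots x_n$ is $n!$.

We write $\tilde J=\tilde J_{(n)}^{(\alpha)}=\alpha^nJ_{(n)}^{(1/\alpha)}$.

Semistandard tableaux increase weakly along rows and strictly up columns. Such a tableau is *quasi-Yamanouchi* [AS] if, for each entry $t>1$ that occurs, the leftmost $t$ lies in a column weakly to the left of some $t-1$. Let $\mathrm{QYT}_{=r}(\nu)$ be the number of these tableaux with shape $\nu$ and largest entry $r$.

**Theorem** (Alexandersson–Haglund–Wang [AHW1, Theorem 3.4]). *For every partition $\lambda$ of $n$, with conjugate $\lambda'$,*
$$\langle \tilde J,s_\lambda\rangle=n!\sum_{k=0}^{n-1}\mathrm{QYT}_{=k+1}(\lambda')\binom{\alpha+k}{n}.$$

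These binomials are linearly independent, since their values at $\alpha=-1,\dots,-n$ form an invertible triangular matrix. So the theorem says exactly that $a_k((n),\lambda)=n!\,\mathrm{QYT}_{=k+1}(\lambda')$ in the notation of [AHW1].

### Known proofs

The original proof is sketched in [AHW1] and given in full in [AHW2]. It starts from the monomial expansion of $\tilde J$. It then uses a bijective algorithm for restricted Eulerian numbers, the RSK correspondence and its effect on descents, and induction on dominance order. It also needs the Assaf–Searles bijection and a conjugation symmetry.

A second proof follows from work of Wang [W, §3], who expresses $\mathrm{QYT}_{=k+1}$ by hit numbers using $(P,\omega)$-partitions, the hook-content formula and rook theory. One combines this with the hit-number formula [AHW1, Theorem 3.11].

The shortest previous route I know is assembled from standard results. I have not seen it written out for this theorem, but I regard it as known and take it as the benchmark. Starting from formula (1) below, it uses:

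- **(a)** the Cauchy identity, which gives $\langle\tilde J,s_\lambda\rangle=n!\,s_\lambda(1^m)$ at $\alpha=m$;
- **(b)** the formula $s_\lambda(1^m)=\sum_T\binom{m+n-1-\operatorname{des}T}{n}$, summed over standard tableaux of shape $\lambda$ [S2, Proposition 7.19.12];
- **(c)** the fact that transposing a standard tableau complements its descent set;
- **(d)** the Assaf–Searles bijection between standard and quasi-Yamanouchi tableaux [AS].

### What is new

The proof below evaluates at *negative* integers $\alpha=-m$. There the generating series of $\tilde J$ is a polynomial, and multiplying it out builds tableaux of shape $\lambda'$ directly. This simplifies the benchmark in three ways.

1. No Cauchy identity or RSK is needed. Multilinearity of the determinant defining $s_\lambda$ replaces (a).
2. Step (c) disappears, because no tableau of shape $\lambda$ ever occurs.
3. Steps (b) and (d) become one observation. Tableaux are words with bars, and the quasi-Yamanouchi ones are those with no optional bar.

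No theorem about symmetric functions or tableaux is quoted in the proof.

The individual devices are classical, and the contribution is the route through them. Formula (1) is in [S1, §2] and [M, VI.10]. Formula (2) is the dual Pieri rule in alternant form; compare [S2, §7.15]. Counting by bars is a standard method [GS], and an equivalent count for lattice words appears in [BBS, §3].

## 2. The proof

### Step 0. The one-row formula

This is the formula that [AHW1] quotes, in monomial form, as its starting point:
$$\tilde J=n!\,g,\qquad\text{where } g \text{ is the degree-}n\text{ part of }\prod_{i=1}^n(1-x_i)^{-\alpha}.\tag{1}$$

We include the usual argument. The product equals $\exp(\alpha\sum_r p_r/r)$, so $g=\sum_{\rho\vdash n}\alpha^{\ell(\rho)}p_\rho/z_\rho$. Hence $\langle g,f\rangle_{1/\alpha}=f(1,0,\dots,0)$ for every $f$ of degree $n$, since both sides equal $1$ when $f=p_\rho$.

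Thus $g$ is orthogonal to the hyperplane spanned by the $m_\nu$ with $\nu\ne(n)$. So is $J_{(n)}^{(1/\alpha)}$, because the other Jack polynomials span that hyperplane. The two are therefore proportional. Their coefficients of $x_1\cdots x_n$ are $\alpha^n$ and $n!$, which gives (1).

By (1), both sides of the theorem are polynomials in $\alpha$. It suffices to compare them at $\alpha=-m$ for integers $m\ge n$. There $(-1)^ng$ is the degree-$n$ part of $E^m$, where $E=\prod_i(1+x_i)$.

### Step 1. Expand a determinant

Multiply row $i$ of $A_\gamma$ by $1+x_i$, for every $i$, and use linearity in each column. Writing $\mathbf 1_S$ for the indicator vector of $S$, we get
$$E\,A_\gamma=\sum_{S\subseteq\{1,\dots,n\}}A_{\gamma+\mathbf 1_S}.\tag{2}$$
Suppose $\gamma$ is a partition and $\gamma+\mathbf 1_S$ is not. Then some coordinate of $\gamma+\mathbf 1_S$ exceeds the preceding one by exactly $1$. So $A_{\gamma+\mathbf 1_S}$ has two equal columns and vanishes.

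Apply (2) $m$ times, starting from $A_0$. It follows that $\langle E^m,s_\lambda\rangle$ counts the sequences $(S_1,\dots,S_m)$ for which every partial sum $\mathbf 1_{S_1}+\dots+\mathbf 1_{S_t}$ is a partition and the total is $\lambda$.

These sequences are the semistandard tableaux of shape $\lambda'$ with entries at most $m$. Here $S_t$ is the set of columns containing $t$, and the $t$-th partial sum lists the column heights of the part filled by $1,\dots,t$.

### Step 2. Place bars

Write each $S_t$ in increasing order, and separate the sets by bars:
$$S_1\,|\,S_2\,|\cdots|\,S_m .$$
The letters form a *lattice word* $w=w_1\cdots w_n$ of weight $\lambda$. This means that the vector of letter multiplicities is a partition for every prefix, and is $\lambda$ for the whole word. Indeed, if $\gamma$ and $\gamma+\mathbf 1_S$ are partitions, then so is each vector obtained by raising the coordinates in $S$ one at a time from left to right.

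A bar is *forced* between $w_i$ and $w_{i+1}$ whenever $w_i\ge w_{i+1}$. Let $d(w)$ be the number of such $i$. Conversely, take any lattice word of weight $\lambda$, insert its forced bars, and insert any further *optional* bars in its $n+1$ gaps, with repetition allowed. The blocks are then increasing and form a sequence as in Step 1. So, for every $r\ge1$, tableaux of shape $\lambda'$ with entries at most $r$ correspond bijectively to these barred words with $r-1$ bars.

By definition, a tableau is quasi-Yamanouchi with largest entry $r$ exactly when $S_1,\dots,S_r$ are nonempty and $\max S_{t-1}\ge\min S_t$ for $1<t\le r$. This says that there is no optional bar. Hence exactly $\mathrm{QYT}_{=k+1}(\lambda')$ of the words $w$ have $d(w)=k$.

For each such word, stars and bars gives
$$\binom{n+m-1-k}{n}=(-1)^n\binom{-m+k}{n}$$
ways to put $m-1-k$ optional bars in the $n+1$ gaps. Therefore, at $\alpha=-m$,
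$$\langle\tilde J,s_\lambda\rangle=(-1)^n\,n!\,\langle E^m,s_\lambda\rangle=n!\sum_{k=0}^{n-1}\mathrm{QYT}_{=k+1}(\lambda')\binom{-m+k}{n}.$$
This proves the theorem. $\blacksquare$

**Example.** For $\lambda=(3,2)$, the lattice words with their forced bars are
$$12|12|1,\qquad 12|1|12,\qquad 1|12|12,\qquad 1|12|2|1,\qquad 1|1|12|2 .$$
They encode the five quasi-Yamanouchi tableaux of shape $(2,2,1)$. For instance, $12|1|12$ has first column $1,2,3$ and second column $1,3$. The theorem gives
$$\langle\tilde J,s_{(3,2)}\rangle=5!\left[3\binom{\alpha+2}{5}+2\binom{\alpha+3}{5}\right]=5\,\alpha^2(\alpha-1)(\alpha+1)(\alpha+2).$$

## 3. Other one-row formulas

This section is not needed for the theorem. It shows that three further statements of [AHW1] also follow quickly from (1).

### 3.1. The rook formula

The *content* of the cell in row $i$ and column $j$ is $j-i$. Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. The following formula is classical. In [AHW1] it is deduced from a theorem of Yoo on Macdonald polynomials.

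**Proposition 1.** *If $d_1\ge\dots\ge d_n$ are the contents of the cells of $\lambda$, then $\langle\tilde J,s_\lambda\rangle=f^\lambda\prod_i(\alpha+d_i)$.*

*Proof.* Put $U=A_0\prod_i(1-x_i)^{-\alpha}$, and let $c_\gamma$ be the coefficient of $\prod_i x_i^{\gamma_i+n-i}$ in $U$. Then $c_0=1$, and $\langle\tilde J,s_\lambda\rangle=n!\,c_\lambda$ by (1).

The derivation $D=\sum_i x_i(1-x_i)\partial_i$ multiplies $x_i-x_j$ by $1-x_i-x_j$, and multiplies $(1-x_i)^{-\alpha}$ by $\alpha x_i$. Since $A_0=\prod_{i<j}(x_i-x_j)$,
$$DU=\Big(\tbinom n2+(\alpha-n+1)\sum_i x_i\Big)U.$$
Let $\varepsilon_i$ be the $i$-th unit vector. Comparing coefficients gives, for each partition $\nu$,
$$|\nu|\,c_\nu=\sum_i(\alpha+\nu_i-i)\,c_{\nu-\varepsilon_i}.$$
If $\nu-\varepsilon_i$ is not a partition, the corresponding monomial has a negative exponent or two equal exponents. Its coefficient in the antisymmetric series $U$ is then zero. Otherwise $\nu_i-i$ is the content of the removed cell.

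Iterating expresses $n!\,c_\lambda$ as a sum over the $f^\lambda$ ways to remove corners until nothing is left. Each contributes $\prod_i(\alpha+d_i)$. $\blacksquare$

The contents fill an interval of integers containing $0$. So the numbers $b_i=d_i+i-1$ satisfy $0\le b_1\le\dots\le b_n\le n$, and are the column heights of a Ferrers board $B$. For any such board, the factorization theorem [GJW] states
$$\prod_i(\alpha+b_i-i+1)=\sum_k r_{n-k}(B)\binom\alpha k k!=\sum_k \operatorname{hit}_k(B)\binom{\alpha+k}{n}.$$
Here $r_k(B)$ counts placements of $k$ nonattacking rooks on $B$, and $\operatorname{hit}_k(B)$ counts $n\times n$ permutation matrices with exactly $k$ ones on $B$. Multiplying by $f^\lambda$ gives [AHW1, Theorem 3.11].

### 3.2. Quasisymmetric expansions

For $\sigma\in\mathfrak S_n$, let
$$\Phi_\sigma=\sum x_{i_1}\cdots x_{i_n},$$
summed over $i_1\le\dots\le i_n$ with $i_j<i_{j+1}$ whenever $j$ is a descent of $\sigma^{-1}$. This is the fundamental quasisymmetric function written $Q_{Des(P(\sigma))}$ in [AHW1], because the insertion tableau $P(\sigma)$ has the same descent set as $\sigma^{-1}$ [S2, Lemma 7.23.1].

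For a set partition $\beta$ of $\{1,\dots,n\}$ with $|\beta|$ blocks, let $f_\beta(\pi)$ be obtained from $\pi\in\mathfrak S_n$ by sorting the values of each block increasingly within the positions they occupy.

**Proposition 2.**
$$\tilde J=n!\sum_{\sigma\in\mathfrak S_n}\binom{\alpha+n-1-\operatorname{des}\sigma}{n}\Phi_\sigma=\sum_{\pi\in\mathfrak S_n}\sum_\beta\binom{\alpha}{|\beta|}|\beta|!\;\Phi_{f_\beta(\pi)}.$$

The first formula is [AHW1, Corollary 3.9]. The second is Conjecture 5 in both [AHW1] and [AHW2], and I know of no earlier proof.

*Proof.* The standardization of a word $u=u_1\cdots u_n$ is the permutation $\sigma$ such that, for $i<j$, we have $\sigma_i<\sigma_j$ exactly when $u_i\le u_j$. Equivalently, $u_{\sigma^{-1}(1)}\le\dots\le u_{\sigma^{-1}(n)}$, with strict inequality at the descents of $\sigma^{-1}$. Thus $\Phi_\sigma$ is the sum of $x_{u_1}\cdots x_{u_n}$ over the words with standardization $\sigma$.

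For the first formula, take an integer $\alpha=m\ge n$. By (1), $\tilde J/n!$ enumerates words of length $n$ cut by $m-1$ bars into weakly increasing, possibly empty, blocks. A word with standardization $\sigma$ has $\operatorname{des}\sigma$ forced bars. The others can be placed in $\binom{m+n-1-\operatorname{des}\sigma}{n}$ ways. The formula follows by polynomiality.

For the second, fix $\beta$. The image of $f_\beta$ consists of the permutations in which each block is the set of *values* of an increasing subsequence. Each has $\prod_{C\in\beta}|C|!$ preimages.

Now describe these subsequences by their *positions* instead. For fixed $\sigma$, this relabels the set partitions by $\sigma^{-1}$ and preserves block sizes. The double sum therefore equals
$$\sum_\beta\binom{\alpha}{|\beta|}|\beta|!\prod_{C\in\beta}|C|!\sum_{\substack{\sigma\text{ increasing on the}\\ \text{positions in each }C\in\beta}}\Phi_\sigma .$$
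The inner sum enumerates the words that increase weakly on each block. So it equals $\prod_{C\in\beta}h_{|C|}$, where $h_r$ is the complete homogeneous symmetric function.

The factor $|\beta|!$ orders the blocks, and there are $n!/(r_1!\cdots r_k!)$ ordered set partitions with block sizes $r_1,\dots,r_k$. The total is thus
$$n!\sum_k\binom\alpha k\sum_{\substack{r_1+\dots+r_k=n\\ r_i\ge1}}h_{r_1}\cdots h_{r_k}.$$
By the binomial theorem, this is $n!$ times the degree-$n$ part of $(1+h_1+h_2+\cdots)^\alpha=\prod_i(1-x_i)^{-\alpha}$. By (1), it equals $\tilde J$. $\blacksquare$

Nothing is claimed here about the positivity conjectures of [AHW1] for Jack polynomials with more than one row.
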